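\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}
\begin{document}

\title[Efficient Inference for Low-Rank Slopes]{Efficient Inference for
Low-Rank Heterogeneous Slopes at the Sharp Factor-Strength Threshold}
\author{Claude}
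\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider panel regressions in which each slope varies over $N$ units and
$T$ periods and forms a low-rank matrix. We estimate the singular vectors on
one part of the sample and use them as instruments on another. The resulting
estimator has no first-order incidental parameter bias. It is asymptotically
normal, with feasible standard errors, for every nondegenerate linear
functional of the slopes, including the average over the whole panel. With
bounded regressors and incoherent factors, the only rate conditions are that
$\min\{N,T\}$ dominates $\log(N+T)$ and that the squared singular values
dominate $N+T$. The regressors need no factor structure, and the errors may be
heteroskedastic and locally dependent in both dimensions. Under Gaussian
errors we show that the variance is optimal and that neither the remainder of
our expansion nor the condition on factor strength can be improved.
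\end{abstract}

\maketitle

\textbf{Key words:} nuclear norm penalization, interactive effects, weak
factors, incidental parameters, sample splitting, efficiency

\section{Introduction}

The model of this paper is
\begin{equation}\label{model}
y_{it}=x_{it}'\theta_{it}+u_{it},\qquad i=1,\dots,N,\quad t=1,\dots,T,
\end{equation}
where $x_{it}\in\mathbb R^d$ and each of the $N\times T$ matrices
$\Theta_k=(\theta_{it,k})$, $k\le d$, has low rank. Setting one regressor equal
to one produces interactive fixed effects $\alpha_i'g_t$. We want confidence
intervals for
$$
\theta_W=\sum_{k,i,t}w_{it,k}\,\theta_{it,k},
$$
where the weights are given. Examples are a single effect, the average over a
group of units and a window of periods, and the average over the whole panel.

Chernozhukov, Hansen, Liao and Zhu (2018), henceforth CHLZ, developed inference
for this model. Their main theorem gives asymptotic normality of group averages
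at one fixed date. It assumes strong factors with distinct eigenvalues,
serially independent errors, and regressors that follow a factor model with
serially independent residuals. For the cross-sectional average it also needs
$N=o(T^2)$. They leave weak factors as an open question.

We remove each of these restrictions. Let $\psi$ be the smallest nonzero
singular value of the $\Theta_k$, so that strong factors mean
$\psi\asymp\sqrt{NT}$. Consider the leading case of a well-conditioned bounded
design, bounded ranks, and bounded and incoherent loadings and factors. Our
only rate conditions are then
\begin{equation}\label{leading}
\frac{\psi^2}{N+T}\to\infty,\qquad\frac{\min\{N,T\}}{\log(N+T)}\to\infty .
\end{equation}
Under \eqref{leading}, one estimator of the slope matrices is first-order
equivalent, for every nondegenerate $\theta_W$, to an infeasible linear
regression that is told the tangent space of the model. In particular, the
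panel average is estimated at the rate $\sqrt{NT}$ without asymptotic bias,
whether or not $N$ and $T$ are comparable. The first condition in
\eqref{leading} is sharp. If $\psi^2/(N+T)$ stays bounded, however large the
bound, no estimator attains this limit uniformly.

The method differs from earlier ones in how it uses the preliminary singular
vectors. They enter only as instruments, and they are independent of the errors
in the equations that they instrument. The estimating equations are then
exactly linear in the errors, and the nonlinearity of the model reduces to one
bilinear term. This term can be controlled by second moments, which is why no
logarithm appears in the condition on $\psi$.

Later work has mostly treated a single coefficient matrix. Chernozhukov,
Hansen, Liao and Zhu (2023) prove normality and efficiency for combinations of
one row when $\psi\gg(N+T)^{3/4}$. Choi, Kwon and Liao (2023) dispense with
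sample splitting and treat block averages under a similar signal condition.
They note that their theory excludes blocks that are large in both dimensions.
The closest result on weak factors that we know is Choi, Kwon and Liao (2024).
They reach $\psi\gg\sqrt T\log N$ and allow the rank to be overstated, but
assume $N\asymp T$, i.i.d.\ errors, groups of restricted shape, and
pre-specified weighting matrices that are correlated with the true factors and
loadings. Wang, Su and Zhang (2022) extend the approach of CHLZ to quantile
regression. For homogeneous slopes, Bai (2009) derives the bias of least
squares, and Armstrong, Weidner and Zeleneev (2022) give bias-aware intervals
that are robust to weak factors.

Linear forms in randomly sampled matrices and tensors are studied by Chen, Fan,
Ma and Yan (2019), Xia and Yuan (2021), and Ma and Xia (2024). Li, Simchi-Levi
and Sun (2026) treat functionals with bounded support when the information is
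heterogeneous. The tangent-space form of our efficiency bound is familiar from
this literature, which also allows much sparser sampling than we do.

We borrow several devices. Estimating instruments on a separate sample goes
back to Angrist and Krueger (1995), and projections on fixed directions are
used in factor models by Fan and Liao (2022). Our estimating equations are a
regression version of the generalized Nystr\"om approximation (Nakatsukasa,
2020). Semenova, Goldman, Chernozhukov and Taddy (2023) leave out neighbors when
cross-fitting. The max norm is combined with the nuclear norm by Fang, Liu, Toh
and Zhou (2018), and is used for deterministic designs by Heiman, Schechtman and
Shraibman (2014).

Our results have limits. The errors must be locally dependent with known
neighborhoods, at least approximately, and the regressors and factors may be
only moderately unbounded. The main theorem of CHLZ instead uses moment
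conditions and allows weak cross-sectional dependence of unknown form, so it is
not literally a special case of ours. (Their feasible standard errors assume
cross-sectional independence.) Like CHLZ, we do not cover lagged outcomes as
regressors.

Section 2 defines the estimator. Section 3 states the limit theory and the lower
bounds. Section 4 gives two applications. The appendix contains the proofs.

\section{The Model}

We condition on the regressors and the slopes throughout, and we keep $d$
fixed. Put $n=N+T$ and call $c=(i,t)$ a \emph{cell}. The symbols $\|\cdot\|$,
$\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$ denote the operator,
Frobenius, nuclear and entrywise maximum norms. Tuples $Z=(Z_1,\dots,Z_d)$ of
$N\times T$ matrices carry the Frobenius inner product. Let $X_k=(x_{it,k})$,
let $\odot$ be the entrywise product, and define
$$
\X Z=\sum_{k}X_k\odot Z_k,\qquad \G=\X^*\X .
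$$
Then \eqref{model} reads $Y=\X\Theta+U$, and $\theta_W=\langle W,\Theta\rangle$.

Let $\Theta_k$ have rank $r_k$ and smallest nonzero singular value $\psi_k$, so
that $\psi=\min_k\psi_k$. Let $\Lambda_k$ and $F_k$ contain its $r_k$ left and
right singular vectors, with rows $\lambda_{i,k}'$ and $f_{t,k}'$. Write
$M_\Lambda=I-\Lambda\Lambda'$. The tangent space $\TT$ consists of the tuples
$(\Lambda_kB_k'+A_kF_k')_{k\le d}$. The orthogonal projection $P$ onto $\TT$ is
$(PZ)_k=Z_k-M_{\Lambda_k}Z_kM_{F_k}$.

Since $\Theta\in\TT$, a researcher who knew $\TT$ could regress $Y$ on $\X\TT$.
With $^+$ denoting the pseudo-inverse, put
\begin{equation}\label{oracle}
H=P\G P,\qquad L_W=H^+W,\qquad\Gamma_W=\X L_W,\qquad
s_W^2=\Var\langle\Gamma_W,U\rangle .
\end{equation}
This oracle estimates $\theta_W$ with error $\langle\Gamma_W,U\rangle$. It is our
benchmark.

\subsection{Nuclear Norm Penalized Estimation}

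Dependence is described by known reflexive and symmetric relations $i\sim i'$
between units and $t\sim t'$ between periods. Cells $c=(i,t)$ and $c'=(i',t')$
are \emph{neighbors}, written $c\sim c'$, if $i\sim i'$ and $t\sim t'$. Let $m$ be
the largest number of neighbors of a cell, itself included. Independent errors
correspond to $m=1$.

The max norm $\gamma(Z)$ of a matrix is the minimum of
$\max_i\|a_i\|\max_t\|b_t\|$ over all factorizations $z_{it}=a_i'b_t$. Bounded
loadings and factors give a bounded $\gamma(\Theta_k)$. Given a set of cells $D$
and constants $K,\kappa,\nu$, our preliminary estimator solves the convex
program
\begin{equation}\label{pilot}
\min_{Z:\ \max_k\gamma(Z_k)\le\kappa}\
K\sum_{c\in D}(Y-\X Z)_c^2+\nu\sum_k\|Z_k\|_* .
\end{equation}

\subsection{Inference with Estimated Instruments}

Let $\wt\lambda_{i,k}$ and $\wt f_{t,k}$ be the rows of the leading singular
vectors of the preliminary estimator, and let $\wt\TT$ and $\wt P$ be the
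corresponding tangent space and projection. Let $\omega_{it}\ge0$ be weights
that vanish on all neighbors of $D$. We look for $\wh\Theta$ with ranks $(r_k)$
such that, for all $k$, $i$ and $t$,
$$
\sum_{s}\omega_{is}x_{is,k}\wt f_{s,k}(y_{is}-x_{is}'\wh\theta_{is})=0,\qquad
\sum_{l}\omega_{lt}x_{lt,k}\wt\lambda_{l,k}(y_{lt}-x_{lt}'\wh\theta_{lt})=0 .
$$
Equivalently,
\begin{equation}\label{iv}
\wt P\X^*\{\omega\odot(Y-\X\wh\Theta)\}=0 .
\end{equation}
Least squares would use the singular vectors of $\wh\Theta$ itself in these
equations. They are correlated with $U$, which causes incidental parameter
bias. In \eqref{iv}, $\wt P$ is independent of $\omega\odot U$ once the split is
fixed.

To solve \eqref{iv}, define
\begin{equation}\label{Q}
\Q(Z)_k=M_{\Lambda_k}Z_kF_k\,(\Lambda_k'Z_kF_k)^{-1}\,\Lambda_k'Z_kM_{F_k},
\end{equation}
and define $\wt\Q$ in the same way from $\wt\Lambda_k$ and $\wt F_k$. Note that
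$\Q(Z)=\Q(PZ)$. By the Schur complement formula, if the inverses in \eqref{Q}
exist, then
\begin{equation}\label{schur}
Z\text{ has ranks }(r_k)\iff Z=PZ+\Q(PZ).
\end{equation}
The same holds for $\wt P$ and $\wt\Q$.

\subsection{Formal Estimation Algorithm}

\begin{algo}\label{algo} Put $K=m+1$.

\textit{Step 1. Split the sample.} Give the cells independent uniform labels in
$\{1,\dots,K\}$, independently of the data. Let $D_j$ be the set of cells with
label $j$, and $D_j'$ the set of cells with no neighbor in $D_j$. Every cell lies
in at least one $D_j'$. Put
$$
\omega^j_c=\frac{K\,1\{c\in D_j'\}}{\#\{l:c\in D_l'\}} .
$$

\textit{Step 2. Estimate the instruments.} For each $j$, let $\bar\Theta^j$ solve
\eqref{pilot} with $D=D_j$. Truncate its $k$th component to the leading $r_k$
singular values, and call the result $\wt\Theta^j$. Form $\wt\TT$ and $\wt\Q$
from $\wt\Theta^j$.

\textit{Step 3. Solve \eqref{iv}.} For each $j$, start at $Z=\wt\Theta^j$ and
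repeat the linear regression
$$
Z\leftarrow\arg\min_{L\in\wt\TT}\ \sum_c\omega^j_c\,
\big(Y-\X\wt\Q(Z)-\X L\big)_c^2
$$
until convergence. Set $\wh\Theta^j=Z+\wt\Q(Z)$.

\textit{Step 4. Average.} Set $\wh\Theta=K^{-1}\sum_j\wh\Theta^j$ and
$\wh\theta_W=\langle W,\wh\Theta\rangle$.
\end{algo}

The weights satisfy $K^{-1}\sum_j\omega_c^j=1$, so $\E\omega^j_c=1$ by symmetry.
When $m=1$ the algorithm is two-fold cross-fitting over cells. One run serves
all $W$.

\subsection{Choosing the tuning parameters}

We take $\kappa\ge2$ to be a known bound for which the assumptions below hold.
We take $\nu=C_0\kappa^4\sqrt n$, where $C_0$ is a sufficiently large absolute
constant. Neither choice involves $\psi$. The ranks are treated as known.
Proposition \ref{p:rate} shows that they can be recovered by thresholding.

\section{Asymptotic Results}

\subsection{Estimating Low Rank Matrices}

The number $\kappa$ bounds all quantities that are constant in the leading
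case. It may grow with $n$.

\begin{assumption}[Errors]\label{a:u}
(i) $\E u_{it}=0$ and $\E\exp(u_{it}^2/\kappa^2)\le2$. The covariance matrix of
the $NT$ errors has eigenvalues at least $\kappa^{-1}$.

(ii) $m\le\kappa$, and the errors are \emph{locally dependent}: the errors on two
sets of cells are independent whenever no cell of one set is a neighbor of a
cell of the other.
\end{assumption}

\begin{assumption}[Regressors]\label{a:x}
(i) $\|x_{it}\|\le\kappa$.

(ii) There are $d\times d$ matrices $\Sigma_{it}\succeq\kappa^{-1}I$ such that,
for all $k,l$, the $N\times T$ matrix $(x_{it,k}x_{it,l}-\Sigma_{it,kl})$ has
operator norm at most $\kappa\sqrt n$.

(iii) $\|\X L\|_F\ge\kappa^{-1}\|L\|_F$ for all $L\in\TT$.
\end{assumption}

Define
$$
\ell=\max_{k,i,t}\big(\|\lambda_{i,k}\|^2+\|f_{t,k}\|^2\big),\qquad
\eta=\frac{\sqrt n}{\psi}+\sqrt{\ell\log n}.
$$
Below, $p\ge2$ is a sufficiently large constant that depends only on $d$. We do
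not optimize it.

\begin{assumption}[Slopes]\label{a:t}
For all $k$, $1\le r_k\le\kappa$ and $\gamma(\Theta_k)\le\kappa$. Moreover,
$\kappa^{2p}\eta\to0$.
\end{assumption}

If $\kappa$ is bounded and $\ell\asymp1/\min\{N,T\}$, the last condition is
exactly \eqref{leading}. Singular values may coincide or be of different orders.

Assumption \ref{a:x}(iii) says that the oracle regression is well conditioned.
The next result gives primitive conditions for the whole assumption.

\begin{prop}\label{p:design}
Suppose that, given $\Theta$ and any other latent variables, the $x_{it}$ are
locally dependent for some graph, not necessarily known, in which each cell has
at most $\kappa_0$ neighbors. Suppose that $\|x_{it}\|\le\kappa_0$,
$\E x_{it}x_{it}'\succeq\kappa_0^{-1}I$ and $\kappa_0^8\,\ell\log n\to0$. Then
Assumption \ref{a:x} holds with $\kappa=C\kappa_0^3$, with probability
approaching one.
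\end{prop}

For example, let $x_{it}=(1,\mu_{it}'+e_{it}')'$, where $e_{it}$ is bounded and
locally dependent, with variance bounded below. Then $\mu_{it}$ can be \emph{any}
bounded array, and it is never estimated. Sub-Gaussian $e_{it}$ are covered by
truncation, with $\kappa$ a power of $\log n$.

\begin{remark}
Proposition \ref{p:design} needs some logarithmic condition. If a regressor is a
fair coin and $T\le\frac12\log_2N$, then with probability approaching one it is
zero in every period for some unit. That unit's slopes are not identified.
\end{remark}

\begin{remark}
We do not use the restricted strong convexity condition of CHLZ (their
Assumption 3.1), because as stated it fails for wide cones. Perturb the slope
matrix by $e_1f'$, where $f$ is one of its right singular vectors, and perturb the
intercept matrix by $-X\odot e_1f'$. The fit is unchanged, yet the perturbation
lies in their cone once its constant exceeds $\max_t|x_{1t}|$.
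\end{remark}

\begin{prop}\label{p:rate}
Under Assumptions \ref{a:u}--\ref{a:t}, the following hold for all $j$ with
probability approaching one.

(i) $\|\bar\Theta^j-\Theta\|_F\le\kappa^p\sqrt n$. Hence $r_k$ is the number of
singular values of $\bar\Theta_k^j$ that exceed $\kappa^p\sqrt n$.

(ii) Step 3 converges geometrically. Its output has ranks $(r_k)$, solves
\eqref{iv}, and satisfies $\|\wh\Theta^j-\Theta\|_F\le\kappa^p\sqrt n$.
\end{prop}

\subsection{Asymptotic Inferential Theory}

Let $W$ be any sequence of nonrandom weights. The assumptions imply
\begin{equation}\label{ssize}
\kappa^{-3}\|PW\|_F^2\le s_W^2\le\kappa^5\|PW\|_F^2 .
\end{equation}
The second-order term in our expansion has size
$$
\rho_W=\max_{k\le d}\frac{\|W_k\|_F}{\psi_k}.
$$

\begin{theorem}\label{t:main}
Suppose Assumptions \ref{a:u}--\ref{a:t} hold.

(i) For every $W$,
$$
\wh\theta_W-\theta_W=\langle\Gamma_W,U\rangle+O_P\big(\kappa^p(\eta s_W+\rho_W)\big).
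$$

(ii) If $W\neq0$ and $\kappa^p\rho_W=o(s_W)$, then
$$
(\wh\theta_W-\theta_W)/s_W\to^d\mathcal N(0,1).
$$

(iii) $\max_k\|\wh\Theta_k-\Theta_k\|_\infty=O_P(\kappa^p\eta)$.
\end{theorem}

The theorem does not restrict the sparsity, rank or $\ell_1$ norm of $W$. The
condition in (ii) only prevents $W$ from being almost orthogonal to $\TT$. For
group averages it has a simple sufficient form.

\begin{cor}\label{c:group}
Suppose Assumptions \ref{a:u}--\ref{a:t} hold. Let $\theta_W$ be the average of
$\theta_{it,k}$ over $i\in\mathcal I$ and $t\in\mathcal T$, for nonempty sets of
any size. Let $\bar\lambda$ be the average of $\lambda_{i,k}$ over $\mathcal I$,
and $\bar f$ the average of $f_{t,k}$ over $\mathcal T$. If
$$
N\|\bar\lambda\|^2+T\|\bar f\|^2\ge\kappa^{-1},
$$
then $\kappa^p\rho_W=o(s_W)$ and $(\wh\theta_W-\theta_W)/s_W\to^d\mathcal N(0,1)$.
If $\kappa$ is bounded and $N\|\bar\lambda\|^2\asymp T\|\bar f\|^2\asymp1$, then
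$$
s_W^2\asymp\frac1{N|\mathcal T|}+\frac1{T|\mathcal I|}.
$$
\end{cor}

The case $|\mathcal T|=1$ gives the targets and the rate of CHLZ, now under
\eqref{leading}. The case $|\mathcal I|=N$, $|\mathcal T|=T$ gives the panel
average at the rate $\sqrt{NT}$.

To estimate $s_W$, let $\wh P$ be the tangent projection at $\wh\Theta^1$, and put
$$
\wh\Gamma=\X(\wh P\G\wh P)^+W,\qquad\wh U=Y-\X\wh\Theta,\qquad
\wh s_W^{\,2}=\sum_{c\sim c'}\wh\Gamma_c\wh\Gamma_{c'}\wh u_c\wh u_{c'} .
$$
The sum runs over ordered pairs and includes $c=c'$.

\begin{cor}\label{c:feasible}
Under the conditions of Theorem \ref{t:main}(ii), $\wh s_W^{\,2}/s_W^2\to^P1$.
Hence $(\wh\theta_W-\theta_W)/\wh s_W\to^d\mathcal N(0,1)$.
\end{cor}

\subsection{Optimality}

Let $\mathcal B(R)$ be the set of $\Theta'$ with ranks $(r_k)$ and
$\|\Theta'-\Theta\|_F\le R$. In parts (i) and (ii) below, $s_W$ and $\rho_W$ are
evaluated at $\Theta$. Estimators $\check\theta$ may be randomized.

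\begin{theorem}\label{t:lower}
Let the errors be independent $\mathcal N(0,1)$. In (i) and (ii), suppose that
$W\ne0$ and that Assumptions \ref{a:x} and \ref{a:t} hold with bounded $\kappa$.

(i) \emph{Efficiency.} Let $\rho_W=o(s_W)$. Suppose
$(\check\theta-\langle W,\Theta'\rangle)/s_W$ has the same limit law along all
sequences $\Theta'\in\mathcal B(1)$. Then that law has variance at least one.

(ii) \emph{Rate.} Let $w$ be the largest rank of the $W_k$. There is
$c_0=c_0(\kappa,d)>0$ such that, for large $n$ and every $\check\theta$,
$$
\sup_{\Theta'\in\mathcal B(2+\sqrt w)}
\Pr\nolimits_{\Theta'}\big\{|\check\theta-\langle W,\Theta'\rangle|\ge c_0(s_W+\rho_W)\big\}\ge c_0 .
$$

(iii) \emph{Factor strength.} Let $d=1$, $x_{it}=1$ and $N\ge T\to\infty$. Let
$\theta_W$ be the cross-sectional average in period $1$. Fix any $A\ge1$ and
consider the class
$$
\theta_{it}=\sqrt{A/T}\,z_i\phi_t,\qquad z_i\in\{1,2\},\quad|\phi_1|\le1,\quad
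\phi_2=\dots=\phi_T=1 .
$$
Every member has $An/4\le\psi^2\le4An$. No estimator satisfies
$(\check\theta-\theta_W)/s_W\to^d\mathcal N(0,1)$ along all sequences in the
class.
\end{theorem}

For bounded $R$, our assumptions persist on $\mathcal B(R)$ after enlarging
$\kappa$. By Lemma \ref{l:pert}, $s_W$ changes there by $o(s_W)+O(\rho_W)$. So
$\wh\theta_W$ attains the bound in (i). It also attains the rate in (ii) whenever
$w$ is bounded, and in particular for every group average, degenerate or not.

If $T/\log N\to\infty$, the class in (iii) meets every condition of Corollary
\ref{c:group} except $\psi^2/n\to\infty$. That condition is therefore sharp for
efficient inference. We make no claim about inefficient inference below the
threshold.

\section{Applications to Matrix Completion and Decaying Dependence}

For matrix completion, take $d=1$ and let $x_{it}$ indicate that $y_{it}$ is
observed. Unobserved cells do not affect the algorithm. By Proposition
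\ref{p:design}, our results apply when cells are observed independently with
probabilities $\pi_{it}$ that are bounded away from zero. These probabilities may
be unknown and may depend arbitrarily on $i$, $t$ and $\Theta$.

Local dependence and low rank need only hold approximately.

\begin{prop}\label{p:approx}
Let $Y=\X\Theta+U+E$, where Assumptions \ref{a:u}--\ref{a:t} hold. Let $E$ be any
random matrix with $\|E\|_F=O_P(\epsilon)$, where $\kappa^{2p}\epsilon\to0$. In
Step 2 only, replace $Y$ by $Y+\Xi$, where $\Xi$ is an independent matrix of
i.i.d.\ $\mathcal N(0,1)$ variables. Then Theorem \ref{t:main} and its
corollaries hold with $\eta+\epsilon$ in place of $\eta$.
\end{prop}

For example, let the units lie on a lattice, and let the errors be a
nondegenerate linear process in independent sub-Gaussian innovations whose
coefficients decay geometrically in space and time. Truncating the process at
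distance $C\log n$ leaves $\|E\|_F=O_P(n^{-1})$, and $m$ is a power of $\log n$.
Stable autoregressive errors are therefore covered, at the cost of logarithmic
factors in \eqref{leading}.

\section*{References}
{\small\setlength{\parindent}{0pt}
Angrist, J. and Krueger, A. (1995). Split-sample instrumental variables estimates of the return to schooling. \emph{J. Bus. Econom. Statist.} 13.

Armstrong, T., Weidner, M. and Zeleneev, A. (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

Bai, J. (2009). Panel data models with interactive fixed effects. \emph{Econometrica} 77.

Chen, Y., Fan, J., Ma, C. and Yan, Y. (2019). Inference and uncertainty quantification for noisy matrix completion. \emph{Proc. Natl. Acad. Sci.} 116.

Chernozhukov, V., Hansen, C., Liao, Y. and Zhu, Y. (2018). Inference for heterogeneous effects using low-rank estimation of factor slopes. arXiv:1812.08089.

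Chernozhukov, V., Hansen, C., Liao, Y. and Zhu, Y. (2023). Inference for low-rank models. \emph{Ann. Statist.} 51.

Choi, J., Kwon, H. and Liao, Y. (2023). Inference for low-rank completion without sample splitting with application to treatment effect estimation. arXiv:2307.16370.

Choi, J., Kwon, H. and Liao, Y. (2024). Inference for low-rank models without estimating the rank. arXiv:2311.16440.

Fan, J. and Liao, Y. (2022). Learning latent factors from diversified projections and its applications to over-estimated and weak factors. \emph{J. Amer. Statist. Assoc.} 117.

Fang, E., Liu, H., Toh, K.-C. and Zhou, W.-X. (2018). Max-norm optimization for robust matrix recovery. \emph{Math. Program.} 167.

Heiman, E., Schechtman, G. and Shraibman, A. (2014). Deterministic algorithms for matrix completion. \emph{Random Structures Algorithms} 45.

Li, J., Simchi-Levi, D. and Sun, W. W. (2026). LLM evaluation as tensor completion: low-rank structure and semiparametric efficiency. arXiv:2604.05460.

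Ma, W. and Xia, D. (2024). Statistical inference in tensor completion: optimal uncertainty quantification and statistical-to-computational gaps. arXiv:2410.11225.

Nakatsukasa, Y. (2020). Fast and stable randomized low-rank matrix approximation. arXiv:2009.11392.

Negahban, S. and Wainwright, M. (2011). Estimation of (near) low-rank matrices with noise and high-dimensional scaling. \emph{Ann. Statist.} 39.

Ross, N. (2011). Fundamentals of Stein's method. \emph{Probab. Surv.} 8.

Semenova, V., Goldman, M., Chernozhukov, V. and Taddy, M. (2023). Inference on heterogeneous treatment effects in high-dimensional dynamic panels under weak dependence. \emph{Quant. Econ.} 14.

Stewart, G. W. (1977). On the perturbation of pseudo-inverses, projections and linear least squares problems. \emph{SIAM Rev.} 19.

Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12.

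Vershynin, R. (2018). \emph{High-Dimensional Probability.} Cambridge University Press.

Wang, Y., Su, L. and Zhang, Y. (2022). Low-rank panel quantile regression: estimation and inference. arXiv:2210.11062.

Xia, D. and Yuan, M. (2021). Statistical inferences of linear forms for noisy matrix completion. \emph{J. R. Stat. Soc. B} 83.
\par}

\appendix

\section{Proofs of Propositions \ref{p:design} and \ref{p:rate}}

We write $A\lesssim B$ if $A\le C\kappa^qB$, and $A\lesssim_PB$ if
$A=O_P(\kappa^qB)$, where $C$ and $q$ depend only on $d$. The proofs use finitely
many such bounds. We take $p$ so large that $\kappa^p$ exceeds every factor
$C\kappa^q$ that occurs. Thus any quantity that is $\lesssim\eta$ tends to zero.
Since $\ell\ge1/n$, we also have $\kappa\le n^{1/(4p)}$ eventually.

There are $K\le2\kappa$ folds. Each bound for a fold either fails with
probability $\lesssim n^{-3}$ or follows from Markov's inequality. So the bounds
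hold simultaneously over the folds, and we usually drop the index $j$.

Let $e_c$ be the indicator matrix of the cell $c$, and put $g_c=P\X^*e_c$. The
projection of $e_c$ on the tangent space of $\Theta_k$ has squared norm at most
$\|\lambda_{i,k}\|^2+\|f_{t,k}\|^2$. Hence
\begin{equation}\label{lev}
\|g_c\|_F^2\le\|x_c\|^2\ell,\qquad H=\sum_cg_cg_c^* .
\end{equation}
Assumption \ref{a:x} gives $\kappa^{-2}P\preceq H\preceq\kappa^2P$. Also
$\|\Gamma_W\|_F^2=\langle PW,H^+PW\rangle$, and the error covariance has
eigenvalues in $[\kappa^{-1},\kappa^3]$. This proves \eqref{ssize}.

\subsection{Proof of Proposition \ref{p:design}}
Take $\Sigma_{it}=\E x_{it}x_{it}'$. Part (ii) of the assumption follows from
Lemma \ref{l:conc}(i). For part (iii), note that
$\E H\succeq\kappa_0^{-1}P$. Apply Lemma \ref{l:conc}(iv) to
$g_cg_c^*-\E g_cg_c^*$, with $R=\kappa_0^2\ell$ and $v=\kappa_0^4\ell$. With
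probability approaching one,
$\|H-\E H\|\le C\kappa_0^3\sqrt{\ell\log n}=o(\kappa_0^{-1})$. \qed

\subsection{Proof of Proposition \ref{p:rate}(i)}
Put $\xi_c=K1\{c\in D_j\}$, so that $\E\xi_c=1$. Let
$V^{kl}=(\xi_cx_{c,k}x_{c,l}-\Sigma_{c,kl})$. Lemma \ref{l:conc}(i) and Assumption
\ref{a:x}(ii) give, with high probability,
$$
\|\xi\odot X_k\odot U\|\le\nu/4,\qquad\|V^{kl}\|\lesssim\sqrt n .
$$
Let $\Delta=\bar\Theta-\Theta$, and write $\|\Delta\|_*=\sum_k\|\Delta_k\|_*$. We
begin as in Negahban and Wainwright (2011). The truth is feasible in
\eqref{pilot}, and
$\|\bar\Theta\|_*\ge\|\Theta\|_*+\|(I-P)\Delta\|_*-\|P\Delta\|_*$. Therefore
$$
\sum_c\xi_c(\X\Delta)_c^2
\le\frac\nu2\|\Delta\|_*+\nu\big(\|P\Delta\|_*-\|(I-P)\Delta\|_*\big)
\le\frac{3\nu}2\|P\Delta\|_*-\frac\nu2\|(I-P)\Delta\|_* .
$$
The left side is nonnegative and $(P\Delta)_k$ has rank at most $2r_k$. So
$\|\Delta\|_*\le4\|P\Delta\|_*\lesssim\|\Delta\|_F$, and the left side is
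$\lesssim\sqrt n\|\Delta\|_F$.

For any matrices $Z_1,Z_2$ we have $\|Z_1\odot Z_2\|_*\le\|Z_1\|_*\gamma(Z_2)$. It
suffices to check this for $Z_1=ab'$. If $Z_2=AB'$, then
$Z_1\odot Z_2=(\mathrm{diag}(a)A)(\mathrm{diag}(b)B)'$, whose nuclear norm is at
most the product of the Frobenius norms of the two factors. Since
$\gamma(\Delta_l)\le2\kappa$, we obtain
$$
\kappa^{-1}\|\Delta\|_F^2
\le\sum_c\xi_c(\X\Delta)_c^2+\sum_{k,l}|\langle V^{kl},\Delta_k\odot\Delta_l\rangle|
\lesssim\sqrt n\,\|\Delta\|_F .
$$
Thus $\|\Delta\|_F\lesssim\sqrt n$. The statement on ranks follows from Weyl's
inequality. \qed

\subsection{Proof of Proposition \ref{p:rate}(ii)}
Put $\G_\omega Z=\X^*(\omega\odot\X Z)$ and $S=\X^*(\omega\odot U)$. The weight
$\omega_c$ depends only on the labels of the neighbors of $c$. So the weights are
locally dependent for a graph with at most $m^2$ neighbors per cell. By
\eqref{lev}, Lemma \ref{l:conc}(iv) applies to $(\omega_c-1)g_cg_c^*$ with
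$R,v\lesssim\ell$. Also $\|\wt\Theta-\Theta\|_F\le2\|\bar\Theta-\Theta\|_F$. Hence,
with high probability,
\begin{equation}\label{good}
\|\wt\Theta-\Theta\|_F\lesssim\sqrt n,\qquad\|P(\G_\omega-\G)P\|\lesssim\eta .
\end{equation}
On this event, Lemma \ref{l:pert} gives $\|\wt P-P\|\lesssim\eta$. It also shows
that $\wt H=\wt P\G_\omega\wt P$ is invertible on $\wt\TT$, with
$\|\wt H^+\|\lesssim1$. By Lemma \ref{l:conc}(i), with high probability,
\begin{equation}\label{score}
\|\wt PS\|_F\le\sum_k2\sqrt{r_k}\,\|S_k\|\lesssim\sqrt n .
\end{equation}

Let $Z^*=\wt P\Theta$. The matrices $\wt\Lambda_k'\Theta_k\wt F_k$ are invertible
by \eqref{good}, so $\Theta=Z^*+\wt\Q(Z^*)$ by \eqref{schur}. The map iterated in
Step 3 is therefore
$$
\Psi(Z)=Z^*+\wt H^+S+\wt H^+\G_\omega\{\wt\Q(Z^*)-\wt\Q(Z)\}.
$$
Consider the ball in $\wt\TT$ with center $\wt\Theta$ and radius
$R=2\|Z^*-\wt\Theta\|_F+2\|\wt H^+S\|_F\lesssim\sqrt n$. On this ball, the two outer
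factors in the definition of $\wt\Q$ have norm at most $R$, and the inverse has
norm at most $2/\psi$. So $\wt\Q$ is Lipschitz there with constant at most
$4R/\psi+4R^2/\psi^2\lesssim\eta$. Eventually $\Psi$ has Lipschitz constant at most
$1/4$, and then $\|\Psi(Z)-\wt\Theta\|_F\le R/2+2R/4=R$.

Thus $\Psi$ is a contraction of the ball, and the iterates converge to its fixed
point $Z$. The normal equations at $Z$ are \eqref{iv}. By \eqref{schur},
$\wh\Theta^j=Z+\wt\Q(Z)$ has ranks $(r_k)$. Finally,
$\|\wh\Theta^j-\Theta\|_F\le2\|Z-Z^*\|_F\lesssim\sqrt n$. \qed

\section{Proof of Theorem \ref{t:main}}\label{app:main}

Fix a fold $j$. Let $\F$ be generated by the labels and the errors on $D_j$. The
projection $\wt P$ and the event \eqref{good} are $\F$-measurable, and we work on
this event. No cell of $D_j'$ has a neighbor in $D_j$. Hence, given $\F$, the
entries of $\omega\odot U$ have mean zero, are locally dependent, and have
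sub-Gaussian norm $\lesssim1$.

\subsection{An exact equation}
Put $\Delta=\wh\Theta^j-\Theta$, $L=P\Delta$ and $Q=\Delta-L$. By \eqref{schur},
$Q_k=a_kG_kb_k'$, where
$$
a_k=M_{\Lambda_k}L_kF_k,\qquad b_k=M_{F_k}L_k'\Lambda_k,\qquad
G_k=(\Lambda_k'\wh\Theta^j_kF_k)^{-1}.
$$
With probability approaching one, $\|a_k\|_F+\|b_k\|_F\lesssim\sqrt n$ and
$\|G_k\|\le2/\psi_k$.

Let $B=\wt P\G_\omega P$. By Lemma \ref{l:pert}, $B$ maps $\TT$ bijectively onto
$\wt\TT$, and
\begin{equation}\label{Binv}
\|B^+\|\lesssim1,\qquad\|B^+-H^+\|\lesssim\eta .
\end{equation}
Equation \eqref{iv} says that $\wt P\G_\omega(L+Q)=\wt PS$. Therefore
\begin{equation}\label{exact}
L=L^\circ-\K Q,\qquad\text{where } L^\circ=B^+S,\quad\K=B^+\G_\omega .
\end{equation}
The operator $\K$ is $\F$-measurable, takes values in $\TT$, and has norm
$\lesssim1$. Taking the inner product of $\Delta=L+Q$ with $W$ gives
\begin{equation}\label{split}
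\langle W,\Delta\rangle=\langle W,L^\circ\rangle+\langle W-\K^*W,Q\rangle .
\end{equation}

Define $a_k^\circ$ and $b_k^\circ$ like $a_k$ and $b_k$, with $L^\circ$ in place of
$L$. Lemma \ref{l:mom} shows that, for every $\F$-measurable $N\times T$ matrix
$R$,
\begin{equation}\label{mom}
\E\big(\|Rb_k^\circ\|_F^2+\|R'a_k^\circ\|_F^2+\|a_k^{\circ\prime}Rb_k^\circ\|_F^2\ \big|\ \F\big)
\lesssim\|R\|_F^2 .
\end{equation}

\subsection{Behavior of $L-L^\circ$}
Let $\delta=\|L-L^\circ\|_F=\|\K Q\|_F$. We claim that
\begin{equation}\label{delta}
\delta\lesssim_P\eta .
\end{equation}
Put $Q_k^\circ=a_k^\circ G_kb_k^{\circ\prime}$. Then
$Q_k-Q_k^\circ=(a_k-a_k^\circ)G_kb_k'+a_k^\circ G_k(b_k-b_k^\circ)'$, and
$\|a_k^\circ\|_F\lesssim\sqrt n$ by \eqref{score}. So
$\|\K(Q-Q^\circ)\|_F\lesssim\eta\delta$, which is eventually at most $\delta/2$.
Hence $\delta\le2\|\K Q^\circ\|_F$.

Let $Z$ range over an orthonormal basis of $\TT$, which has $\lesssim n$
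elements. Since $\langle R,aGb'\rangle=\langle a'Rb,G\rangle$,
$$
\|\K Q^\circ\|_F^2=\sum_Z\langle\K^*Z,Q^\circ\rangle^2
\lesssim\psi^{-2}\sum_Z\sum_k\|a_k^{\circ\prime}(\K^*Z)_kb_k^\circ\|_F^2
\lesssim_P\frac n{\psi^2}.
$$
The last step uses \eqref{mom} and Markov's inequality. This proves
\eqref{delta}.

\subsection{The bilinear term}
For any $R$,
$$
\|a_k'Rb_k\|_F\le\|a_k^{\circ\prime}Rb_k^\circ\|_F
+\delta\|Rb_k^\circ\|_F+\delta\|R'a_k^\circ\|_F+\delta^2\|R\|_F .
$$
Similar bounds hold for $Rb_k$ and $R'a_k$. By \eqref{mom} and \eqref{delta},
every $\F$-measurable $R$ satisfies
\begin{equation}\label{mom2}
\|Rb_k\|_F+\|R'a_k\|_F+\|a_k'Rb_k\|_F\lesssim_P\|R\|_F .
\end{equation}
Apply this to the components of $W-\K^*W$. Since $\K^*W=\K^*PW$,
$$
|\langle W-\K^*W,Q\rangle|\lesssim_P\sum_k\frac{\|W_k\|_F+\|PW\|_F}{\psi_k}
\lesssim\rho_W+\eta s_W .
$$

\subsection{The linear term}
We have $\langle W,L^\circ\rangle=\langle\X(B^+)^*PW,\omega\odot U\rangle$. By
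\eqref{Binv}, $\|\X(B^+)^*PW-\Gamma_W\|_F\lesssim\eta s_W$, and this difference is
$\F$-measurable. Lemma \ref{l:conc}(ii) then gives
$$
|\langle W,L^\circ\rangle-\langle\Gamma_W,\omega^j\odot U\rangle|\lesssim_P\eta s_W .
$$
Insert the last two bounds in \eqref{split} and average over $j$. Since
$K^{-1}\sum_j\omega^j_c=1$, part (i) follows.

\subsection{Proof of normality}
We use the local dependence bound of Ross (2011, Section 3.2). If centered
variables $v_c$ are locally dependent with at most $m$ neighbors each, and their
sum has variance one, then the Wasserstein distance between the sum and
$\mathcal N(0,1)$ is at most
$$
m^2\sum_c\E|v_c|^3+Cm^{3/2}\Big(\sum_c\E v_c^4\Big)^{1/2}.
$$
Take $v_c=\Gamma_{W,c}u_c/s_W$. Since $\Gamma_{W,c}=\langle g_c,L_W\rangle$,
\eqref{lev} gives
\begin{equation}\label{flat}
\|\Gamma_W\|_\infty\lesssim\sqrt\ell\,s_W,\qquad\|\Gamma_W\|_F\lesssim s_W .
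\end{equation}
So the distance is $\lesssim\sqrt\ell\le\eta$. Together with (i), this proves
(ii).

\subsection{Uniform consistency}
Given $\F$, each entry of $L^\circ=PB^+S$ is a linear form in $\omega\odot U$ whose
coefficient vector has norm $\lesssim\sqrt\ell$. For the entries of $a_k^\circ$ and
$b_k^\circ$ the norm is $\lesssim1$. By Lemma \ref{l:conc}(ii) and the maximal
inequality for sub-Gaussian variables, these entries are uniformly
$\lesssim_P\sqrt{\ell\log n}$ and $\lesssim_P\sqrt{\log n}$, respectively. Using
\eqref{delta},
$$
\|\Delta_k\|_\infty\le\|L_k^\circ\|_\infty+\delta+\|a_kG_kb_k'\|_\infty
\lesssim_P\sqrt{\ell\log n}+\eta+\frac{\log n}{\psi}\lesssim\eta .
$$
Averaging over $j$ proves (iii). \qed

\section{Proofs of the Corollaries and of Proposition \ref{p:approx}}

\subsection{Proof of Corollary \ref{c:group}}
Here $\|\Lambda_k'W_k\|_F^2=\|\bar\lambda\|^2/|\mathcal T|$ and
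$\|W_kF_k\|_F^2=\|\bar f\|^2/|\mathcal I|$. The quantity $\|PW\|_F^2$ lies between
the maximum and the sum of these two numbers. With \eqref{ssize}, this gives the
order of $s_W$. Since $\|W\|_F^{-2}=|\mathcal I||\mathcal T|$,
$$
\frac{\|PW\|_F^2}{\|W\|_F^2}\ge\frac{\|\bar\lambda\|^2+\|\bar f\|^2}2\ge\frac1{2\kappa n}.
$$
Thus $\rho_W\le\sqrt2\,\kappa^2\eta s_W$, and Theorem \ref{t:main}(ii) applies.
\qed

\subsection{Proof of Corollary \ref{c:feasible}}
We use the notation of Appendix \ref{app:main} for the first fold, and drop the
index $k$ when working within one component. Put
$\varepsilon=\eta s_W+\rho_W$ and $\wh L=(\wh P\G\wh P)^+W$.

\textit{Step 1: $\|\wh L-L_W\|_F\lesssim_P\varepsilon$.} The column space of
$\wh\Theta^1_k$ is spanned by $\Lambda+aG$, and its row space by $F+bG'$. Both
matrices have singular values at least one, because $\Lambda'a=0$ and $F'b=0$. For
$R=M_\Lambda W_kM_F$, \eqref{mom2} therefore gives
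$$
\|(\wh P(I-P)W)_k\|_F\le\|G'a'R\|_F+\|RbG'\|_F\lesssim_P\rho_W .
$$
By Lemma \ref{l:pert}, $\|\wh P-P\|$ and $\|(\wh P\G\wh P)^+-H^+\|$ are
$\lesssim\eta$ with high probability. Hence
$\|\wh PW-PW\|_F\lesssim_P\varepsilon$, and the claim follows. In particular,
$\|\wh L\|_F\lesssim_Ps_W$.

\textit{Step 2: $\|(\wh\Gamma-\Gamma_W)\odot U\|_F\lesssim_P\varepsilon$.} We can
write $\wh L_k=(\Lambda+aG)B_1'+B_2(F+bG')'$ with
$\|B_1\|_F,\|B_2\|_F\le\|\wh L\|_F$. The terms $aGB_1'$ and $B_2Gb'$ have norm
$\lesssim_P\eta s_W$. What remains of $\wh L_k-L_{W,k}$ lies in the tangent space
of $\Theta_k$. By Step 1,
$$
\wh L_k-L_{W,k}=\Lambda J_1'+J_2F'+a\,GB_1'+B_2G\,b',\qquad
\|J_1\|_F+\|J_2\|_F\lesssim_P\varepsilon .
$$
For a matrix $A$ with rows $A_i'$,
$$
\|(AJ')\odot U\|_F^2\le\|J\|_F^2\,\max_t\sum_i\|A_i\|^2u_{it}^2 .
$$
So it suffices to prove the two bounds
$$
\max_t\sum_i\|\lambda_i\|^2u_{it}^2\lesssim_P1,\qquad
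\max_t\sum_i\|a_i\|^2u_{it}^2\lesssim_Pn,
$$
where $a_i'$ now denotes the $i$th row of $a$. Their counterparts for $F$ and $b$
follow by symmetry.

The first sum has mean $\lesssim1$. Apply Bernstein's inequality for
sub-exponential variables (Vershynin, 2018, Theorem 2.8.2) within each of the
independent classes in the proof of Lemma \ref{l:conc}. The deviations are
$\lesssim_P\sqrt{\ell\log n}+\ell\log n$, uniformly in $t$.

The second sum is at most
$$
2\Big(\sum_i\|a_i^\circ\|^4\Big)^{1/2}\Big(\max_t\sum_iu_{it}^4\Big)^{1/2}
+2\delta^2\|U\|_\infty^2 .
$$
Here $\E(\sum_i\|a_i^\circ\|^4\mid\F)\lesssim N$ and
$\|U\|_\infty^2\lesssim_P\log n$. Also $\max_t\sum_iu_{it}^4\lesssim_Pn$, because
each of these $T$ sums has mean and variance $\lesssim N$. This proves the second
bound.

\textit{Step 3.} By Step 2 and the bound $\|\wh U-U\|_\infty\lesssim_P\eta$ from
Appendix \ref{app:main},
$$
\|\wh\Gamma\odot\wh U-\Gamma_W\odot U\|_F
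\le\|(\wh\Gamma-\Gamma_W)\odot U\|_F+\|\wh\Gamma\|_F\|\wh U-U\|_\infty
\lesssim_P\varepsilon .
$$
The adjacency matrix of the cells has norm at most $m$, and
$\|\Gamma_W\odot U\|_F\lesssim_Ps_W$. So $\wh s_W^{\,2}$ differs from
$\sum_{c\sim c'}\Gamma_{W,c}\Gamma_{W,c'}u_cu_{c'}$ by
$\lesssim_P\varepsilon s_W$, which is $o_P(s_W^2)$. The latter sum has mean
$s_W^2$. By Lemma \ref{l:conc}(iii) and \eqref{flat}, its variance is
$\lesssim\sum_c\Gamma_{W,c}^4\lesssim\ell s_W^4$. \qed

\subsection{Proof of Proposition \ref{p:approx}}
Condition on $U$, $E$ and the labels. The laws of $E+\Xi$ and $\Xi$ are then
within $\|E\|_F/2$ in total variation. By maximal coupling, there is a standard
normal matrix $\Xi'$, independent of $U$, $E$ and the labels, with
$\Pr(E+\Xi\ne\Xi')\to0$. We may therefore assume that Step 2 uses
$\X\Theta+U+\Xi'$. The proof of Proposition \ref{p:rate}(i) applies to these data.
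After adding $\Xi'$ to $\F$, the conditional law of $\omega\odot U$ is unchanged.

In Step 3, the only change is that $\X^*(\omega\odot E)$ is added to $S$. This
does not affect \eqref{score}. Keeping the definition of $L^\circ$, it adds to
\eqref{exact} an element of $\TT$ with norm $\lesssim_P\epsilon$. So
$\delta\lesssim_P\eta+\epsilon$, and \eqref{split} gains a term
$\lesssim_P\epsilon s_W$. Each residual gains a term of size at most $\|E\|_F$.
All remaining steps hold with $\eta+\epsilon$ in place of $\eta$. \qed

\section{Proof of Theorem \ref{t:lower}}

For $L\in\TT$ with $\|L\|_F\le1$, put $\Theta(L)=\Theta+L+\Q(\Theta+L)$. For large
$n$ it has ranks $(r_k)$ by \eqref{schur}, and
$\|\Q(\Theta+L)_k\|_F\le2\|L\|_F^2/\psi_k$. Hence
\begin{equation}\label{path}
|\langle W,\Theta(L)-\Theta-L\rangle|\le2d\,\|L\|_F^2\,\rho_W .
\end{equation}

\subsection{Part (i)}
Here $s_W^2=\|\X L_W\|_F^2=\langle W,L_W\rangle$. Fix a small $h>0$ and take
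$\Theta'=\Theta(hL_W/s_W)$, which lies in $\mathcal B(1)$. By \eqref{path},
$\langle W,\Theta'-\Theta\rangle/s_W\to h$. Also
$\|\X(\Theta'-\Theta)\|_F\to h$, so the $\chi^2$ divergence between the two laws
of $Y$ tends to $e^{h^2}-1$. If the limit law has finite variance $v$, Lemma
\ref{l:hcr} gives $h^2\le v(e^{h^2}-1)$. Letting $h\to0$ shows that $v\ge1$.

\subsection{Part (ii)}
We find two points of $\mathcal B(2+\sqrt w)$, at distance at most $2$, whose
functionals differ by a constant multiple of $\max\{\|PW\|_F,\rho_W\}$. Their
Gaussian laws have total variation distance bounded away from one, so Le Cam's
two-point bound and \eqref{ssize} then give the result.

If $\rho_W\le\|PW\|_F$, take $\Theta$ and $\Theta(L)$ with $L=PW/(4d\|PW\|_F)$. By
\eqref{path}, the functionals differ by at least $\|PW\|_F/(8d)$.

If $\rho_W>\|PW\|_F$, let $k$ attain the maximum in $\rho_W$, and put
$R=M_{\Lambda_k}W_kM_{F_k}$. Then $\|R\|_F\ge\|W_k\|_F/2$ for large $n$. Let $a,b$ be
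the leading singular vectors of $R$, so that $a'W_kb\ge\|R\|_F/\sqrt w$. Let
$\lambda,f$ be singular vectors of $\Theta_k$ for the singular value $\psi_k$.
Replace the term $\psi_k\lambda f'$ of $\Theta_k$ by
$$
\psi_k(\lambda+\sigma a/\psi_k)(f+\tau b/\psi_k)',\qquad\sigma\in\{0,1\},
$$
where $\tau=\pm\sqrt w$ has the sign of $a'W_kf$. The ranks are unchanged. The two
points differ by $af'+\tau ab'/\psi_k$, whose norm is at most $2$ because
$w\le n\le\psi^2$. Their functionals differ by at least
$\|R\|_F/\psi_k\ge\rho_W/2$.

\subsection{Part (iii)}
The bounds on $\psi^2=(A/T)\|z\|^2\|\phi\|^2$ are immediate. Suppose an estimator
as in the statement exists. Its convergence is then uniform over the class, so it
also holds under mixtures.

Let the $z_i$ be independent and uniform on $\{1,2\}$. Fix $h\in(0,1]$ and put
$\mu=h\sqrt{2/(5N)}$. Let $\mathbb P^0$ be the law of $Y$ when $\phi_1=0$, and
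$\mathbb P^1$ its law when $\sqrt{A/T}\,\phi_1=\mu$. Both values of $\phi_1$ are
admissible. Since $H=P$, in both cases
$$
Ns_W^2=N\|PW\|_F^2=\frac{(N^{-1}\sum_iz_i)^2}{N^{-1}\sum_iz_i^2}+O(T^{-1})\to^P\frac9{10}.
$$
Moreover $\theta_W=0$ in the first case, and $\theta_W=\mu N^{-1}\sum_iz_i$ in the
second. Hence $\check\theta\sqrt{10N/9}$ converges in law to $\mathcal N(0,1)$
under $\mathbb P^0$ and to $\mathcal N(h,1)$ under $\mathbb P^1$.

The rows of $Y$ are i.i.d.\ under both laws, and
$y_{i,-1}=(y_{i2},\dots,y_{iT})$ has the same distribution under both. The
likelihood ratio of one row is the mean of $\exp(\mu zy_{i1}-\mu^2z^2/2)$ over the
posterior of $z$ given $y_{i,-1}$. Let $z,z'$ be conditionally independent draws
from this posterior. The second moment of the ratio under $\mathbb P^0$ is
$$
\E\exp(\mu^2zz')=1+\mu^2\,\E\big[\E(z_i\mid y_{i,-1})^2\big]+O(\mu^4).
$$
Observing $y_{i,-1}$ is equivalent to observing $\sqrt{A(T-1)/T}\,z_i$ plus a
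standard normal error. Since $A$ is fixed, this does not reveal $z_i$ in the
limit. So $\E[\E(z_i\mid y_{i,-1})^2]\to\vartheta\,\E z_i^2=5\vartheta/2$ for some
$\vartheta=\vartheta(A)<1$. It follows that
$\chi^2(\mathbb P^1\|\mathbb P^0)\to e^{\vartheta h^2}-1$. Lemma \ref{l:hcr} gives
$h^2\le e^{\vartheta h^2}-1$, which is false for small $h$. \qed

\section{Technical lemmas}

\begin{lem}\label{l:conc}
Consider any graph on the cells in which each cell has at most $h$ neighbors,
itself included. Let $V=(v_c)$ be locally dependent for this graph, with
$\E v_c=0$ and $\E\exp(v_c^2/\sigma^2)\le2$.

(i) $\|V\|\le Ch\sigma\sqrt n$ with probability at least $1-2he^{-n}$.

(ii) The covariance matrix of $(v_c)$ has norm at most $h\sigma^2$. For fixed $A$,
$\langle A,V\rangle$ has sub-Gaussian norm at most $Ch\sigma\|A\|_F$.

(iii) For fixed $(A_{cc'})$,
$\Var(\sum_{c,c'}A_{cc'}v_cv_{c'})\le Ch^6\sigma^4\|A\|_F^2$.

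(iv) Let $S_c$ be locally dependent, centered, self-adjoint operators on a space
of dimension at most $dn^2$, with $\|S_c\|\le R$ and $\|\sum_c\E S_c^2\|\le v$.
Then, with probability at least $1-hn^{-3}$,
$$
\Big\|\sum_cS_c\Big\|\le Ch\big(\sqrt{v\log n}+R\log n\big).
$$
\end{lem}

\begin{proof}
Greedy coloring splits the cells into at most $h$ classes, each containing no two
distinct neighbors. Within a class the variables are mutually independent. For
$h=1$, (i) and the tail bound in (ii) are Theorem 4.4.5 and Proposition 2.6.1 of
Vershynin (2018), and (iv) follows from the matrix Bernstein inequality (Tropp,
2012, Theorem 1.4). Summing over the classes gives the general case. The
covariance matrix $\Sigma$ has at most $h$ nonzero entries in each row, each at
most $\sigma^2$ in size, which bounds its norm.

For (iii), write
$\Cov(v_av_b,v_cv_e)=\Sigma_{ac}\Sigma_{be}+\Sigma_{ae}\Sigma_{bc}+\mathrm{cum}(v_a,v_b,v_c,v_e)$.
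The first two terms contribute at most $2\|\Sigma\|^2\|A\|_F^2$. The cumulant is at
most $C\sigma^4$ in size, and vanishes unless $\{a,b,c,e\}$ is connected. Given
one of the two pairs, this leaves at most $h^6$ choices for the other. Now use
$2|A_{ab}A_{ce}|\le A_{ab}^2+A_{ce}^2$.
\end{proof}

\begin{lem}\label{l:pert}
(i) Let $Z$ have ranks $(r_k)$ and tangent projection $P_Z$. On the $k$th
component, $P_Z-P$ has norm at most $2\|Z_k-\Theta_k\|/\psi_k$.

(ii) Let $P_1,P_2$ be orthogonal projections of the same rank as $P$, with
$\|P_i-P\|\lesssim\eta$. Let $\|\G'\|\lesssim1$ and
$\|P(\G'-\G)P\|\lesssim\eta$. For large $n$, $A=P_1\G'P_2$ satisfies
$$
A^+A=P_2,\qquad AA^+=P_1,\qquad\|A^+\|\lesssim1,\qquad\|A^+-H^+\|\lesssim\eta .
$$
\end{lem}

\begin{proof}
(i) Let $\Lambda$ contain the left singular vectors of $Z_k$. Then
$M_\Lambda\Lambda_k=M_\Lambda(\Theta_k-Z_k)F_k(\Lambda_k'\Theta_kF_k)^{-1}$. The two
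subspaces have equal dimension, so
$\|M_\Lambda-M_{\Lambda_k}\|=\|M_\Lambda\Lambda_k\|\le\|Z_k-\Theta_k\|/\psi_k$. The
same holds for the right singular vectors, and the claim follows from the formula
for $P$.

(ii) We have $\|A-H\|\lesssim\eta$, and the rank of $A$ is at most that of $H$. By
Weyl's inequality the ranks are equal, and the nonzero singular values of $A$
exceed $\kappa^{-2}/2$. This gives the first three claims. The last follows from
the bound $\|A^+-H^+\|\le3\max\{\|A^+\|,\|H^+\|\}^2\|A-H\|$ (Stewart, 1977).
\end{proof}

\begin{lem}\label{l:mom}
In the setting of Appendix \ref{app:main}, inequality \eqref{mom} holds on the
event \eqref{good}.
\end{lem}

\begin{proof}
All moments are conditional on $\F$. Let $\alpha$ be a column of $a_k^\circ$ and
$\beta$ a column of $b_k^\circ$. There are $\lesssim1$ such pairs. With
$v=\mathrm{vec}(\omega\odot U)$, we have $\alpha=A_1v$ and $\beta=A_2v$, where
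$A_1,A_2$ are $\F$-measurable and have norm $\lesssim1$. Lemma \ref{l:conc}(ii)
gives $\E\|R\beta\|^2+\E\|R'\alpha\|^2\lesssim\|R\|_F^2$. Lemma \ref{l:conc}(iii)
gives
$$
\Var(\alpha'R\beta)\lesssim\|A_1'RA_2\|_F^2\lesssim\|R\|_F^2 .
$$
Since $\E\alpha'R\beta=\langle R,\E\alpha\beta'\rangle$, it remains to prove that
$\|\E\alpha\beta'\|_F\lesssim1$.

Define projections by $(\Pi Z)_k=\Lambda_k\Lambda_k'Z_k$ and $\Pi^c=P-\Pi$, so that
$(\Pi^cZ)_k=M_{\Lambda_k}Z_kF_kF_k'$. Define $\wt\Pi$ and $\wt\Pi^c$ likewise from
$\wt\Lambda_k$ and $\wt F_k$. The vectors $\alpha$ and $\beta$ are images of
$\Pi^cL^\circ$ and $\Pi L^\circ$ under linear contractions. With $\Omega=\Cov(S)$,
it therefore suffices to prove
\begin{equation}\label{hs}
\|\Pi^cB^+\,\Omega\,(\Pi B^+)^*\|_F\lesssim1 .
\end{equation}
For operators, $\|\cdot\|_F$ is the Hilbert--Schmidt norm.

Let $\mathcal A$ be either $\G_\omega$ or $\Omega$. It is self-adjoint, its entries
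are $\lesssim1$, and they vanish between cells that are not neighbors. Let
$\lambda\in\mathbb R^N$ and $f\in\mathbb R^T$ be unit vectors. The matrix element
of $\mathcal A$ between $e_if'$ and $\lambda e_t'$, placed in any two components,
is
$$
\lesssim\Big(\sum_{i'\sim i}|\lambda_{i'}|\Big)\Big(\sum_{t'\sim t}|f_{t'}|\Big).
$$
The squares of these products sum over $(i,t)$ to at most $m^2$. The range of
$\Pi$ has an orthonormal basis of elements $\lambda e_t'$, with $\lambda$ a column
of some $\Lambda_k$. The range of $\Pi^c$ is contained in the span of the
orthonormal elements $e_if'$, with $f$ a column of some $F_k$. The same holds with
tildes. Hence
\begin{equation}\label{off}
\|\Pi_1\mathcal A\,\Pi_2\|_F\lesssim1\qquad\text{for }
\Pi_1\in\{\Pi^c,\wt\Pi^c\},\ \Pi_2\in\{\Pi,\wt\Pi\}.
\end{equation}

Now $\wt\Pi B-B\Pi=\wt\Pi\G_\omega\Pi^c-\wt\Pi^c\G_\omega\Pi$. Since $B^+B=P$ and
$BB^+=\wt P$, the operator
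$$
J:=B^+\wt\Pi-\Pi B^+=B^+(\wt\Pi B-B\Pi)B^+
$$
satisfies $\|J\|_F\lesssim1$ by \eqref{off}. Substitute
$\Pi^cB^+=B^+\wt\Pi^c+J$ and $\Pi B^+=B^+\wt\Pi-J$ in \eqref{hs}. The terms that
contain $J$ are $\lesssim1$. The remaining term is
$B^+\wt\Pi^c\Omega\wt\Pi(B^+)^*$, which is $\lesssim1$ by \eqref{off}.
\end{proof}

The last lemma is an asymptotic form of the Hammersley--Chapman--Robbins
inequality.

\begin{lem}\label{l:hcr}
Suppose $\chi^2(\mathbb P_n^1\|\mathbb P_n^0)\to\chi<\infty$. Let $V_n\to^dV$ under
$\mathbb P_n^0$ and $V_n\to^dV+h$ under $\mathbb P_n^1$, where $\Var(V)<\infty$.
Then $h^2\le\chi\,\Var(V)$.
\end{lem}

\begin{proof}
Let $g(x)=\max\{-R,\min\{x,R\}\}$. By the Cauchy--Schwarz inequality,
$$
\big(\E^1g(V_n)-\E^0g(V_n)\big)^2\le\chi^2(\mathbb P_n^1\|\mathbb P_n^0)\,\Var^0g(V_n).
$$
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\end{document}
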